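# Non-Haken homology 3-spheres that converge to hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari and Dunfield asked whether a closed hyperbolic 3-manifold of large injectivity radius must be Haken. We show that the answer is no when the injectivity radius is only required to be large at almost all points: there are non-Haken integer homology spheres converging to $\mathbb H^3$ in the sense of Benjamini and Schramm. The proof uses a link in a handlebody whose generic surgeries force a fixed point in every action on a tree dual to a surface.

We also study the twist-knot orbifolds that Calegari and Dunfield examined by computer. For each hyperbolic twist knot other than the figure-eight, and every large cone order, the orbifold is exhausted by a tower of congruence covers that are all rational homology spheres. Such towers therefore exist in infinitely many commensurability classes.

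## 1 Introduction

All 3-manifolds in this paper are orientable. A closed irreducible 3-manifold is *Haken* if it contains an *incompressible surface*, meaning an embedded, orientable, $\pi_1$-injective surface of positive genus. This holds whenever the first Betti number $\beta_1$ is positive.

Cooper asked whether large injectivity radius forces a closed hyperbolic 3-manifold to have $\beta_1>0$. Calegari and Dunfield [CD] found a tower of counterexamples, assuming conjectures in number theory, and Boston and Ellenberg [BE] removed the assumptions. Every manifold in that tower is Haken, which left the following open [CD, Question 1.5].

**1.1 Question.** *Is every closed hyperbolic 3-manifold of sufficiently large injectivity radius Haken?*

Agol [A2] has since proved that every closed hyperbolic 3-manifold has a Haken finite cover, but this does not settle the question. For a hyperbolic manifold $M$, write
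$$\theta_R(M)=\operatorname{vol}\{x\in M : \operatorname{injrad}_x(M)\le R\}.$$
Our main result is:

**1.2 Theorem.** *Let $R>0$ and let $A$ be a finite abelian group. There is a constant $C$ and there are closed hyperbolic 3-manifolds $M$ of arbitrarily large volume such that*

1. *$M$ is not Haken,*
2. *$H_1(M;\mathbb Z)\cong A$,*
3. *$\theta_R(M)<C$.*

*If $A=0$, then for any given $d$ we may also require that $\pi_1(M)$ has no proper subgroup of index at most $d$.*

A diagonal argument gives non-Haken integer homology spheres $M_i$ with $\theta_R(M_i)/\operatorname{vol}(M_i)\to0$ for every $R$. That is, the $M_i$ Benjamini–Schramm converge to $\mathbb H^3$. Moreover, the least degree of a Haken cover of $M_i$ tends to infinity.

This falls short of a full answer to Question 1.1, which asks about $\theta_R(M)=0$. Our manifolds contain very short geodesics, and the method needs them.

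The closest earlier result is that of Brock and Dunfield [BD], who obtained Benjamini–Schramm convergence with prescribed homology but did not control incompressible surfaces. We use their construction for the geometry. The new conclusion is (1), and we get it for every $A$ for which it is possible. On the topological side, Agol [A1] built non-Haken manifolds of large Heegaard genus by twisting along curves in a planar surface and applying Hatcher's theorem on boundary slopes [Ha]. Our link and our use of Hatcher's theorem are modelled on his.

There are two further ingredients. First, we order the twists so that Serre's fixed point criterion applies whatever the twisting exponents are. This rules out surfaces missing the link, no matter which handlebody is glued on outside. Second, the surgeries for which a surface must meet the link are zeros of a polynomial that does not vanish on a product of upper half-planes. This lets us avoid them while prescribing the homology.

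Our second theorem concerns the towers themselves. Following [CD], a tower of finite covers *exhausts* a hyperbolic orbifold if its injectivity radius tends to infinity. The exhausting congruence towers of rational homology spheres found in [CD, BE] lie over finitely many examples. Let $T(n,k)$ be the orbifold of [CD, Section 7], with underlying space $S^3$ and singular set the twist knot $K_n$ with cone order $k$. The knots with $|n|\ge2$ are the hyperbolic twist knots other than the figure-eight.

**1.3 Theorem.** *Fix $n$ with $|n|\ge2$. For all sufficiently large $k$, there is a prime $\mathfrak P$ of the field of definition of the holonomy of $T(n,k)$ such that the principal congruence covers of levels $\mathfrak P,\mathfrak P^2,\mathfrak P^3,\dots$ are all rational homology spheres. These regular covers exhaust $T(n,k)$. As $k$ varies, the orbifolds represent infinitely many commensurability classes.*

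The proof follows the pro-$p$ strategy of Boston and Ellenberg, with $\mathfrak P$ chosen so that the holonomy is reducible modulo $\mathfrak P$. The relevance of such primes, and of the Alexander polynomial, to the arithmetic of Dehn fillings appears in work of Chinburg, Reid and Stover [CRS].

**1.4 Outline of contents.** Section 2 describes the examples and derives Theorem 1.2 from three propositions. These are proved in Sections 3, 4 and 5. Section 6 proves Theorem 1.3 and is independent of the rest.

## 2 The examples

**2.1 The handlebodies $H(r)$.** Let $g\ge3$, and let $D$ be a disc with $g$ holes arranged in a row. For $1\le i\le j\le g$, let $c_{ij}$ be the round curve enclosing holes $i,\dots,j$, oriented counterclockwise. Take the standard free basis $x_1,\dots,x_g$ of $F=\pi_1(D)$, so that $c_{ij}$ represents $x_i\cdots x_j$. For fixed $j$ the curves $c_{1j},\dots,c_{jj}$ are nested, and we take them to be disjoint. Set
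$$H=D\times[0,g+1],\qquad \Sigma=\partial H,\qquad L=\bigcup_{i\le j}c_{ij}\times\{j\}.$$
Thus $L$ is a link in a handlebody of genus $g$. Let $E$ be its exterior.

For a component $c$ of $L$, let $\lambda_c$ be the longitude given by the level surface. Let $\mu_c$ be the meridian, oriented so that $\mu_c\cdot\lambda_c=1$ on $\partial E$. For an integer vector $r=(r_c)$, let $H(r)$ be the Dehn filling of $E$ along the slopes $\mu_c+r_c\lambda_c$. The *cores* are the core curves of the added solid tori.

Groups will act on simplicial trees without inversions, and an element is *elliptic* if it fixes a vertex.

**2.2 Proposition.** *For every $r$, the manifold $H(r)$ is a handlebody and $D\times\{0\}\to H(r)$ is a homotopy equivalence. If $\pi_1(H(r))$ acts on a tree and every core is elliptic, then the action has a global fixed point.*

We next record the effect of the surgery on homology. Let $\xi_a\in H_1(\Sigma)$ be the class of the boundary of the $a$-th hole. Join each hole to the outer boundary of $D$ by an arc, so that the arcs are disjoint and the $a$-th arc crosses $c_{ij}$ once if $i\le a\le j$ and otherwise misses it. Let $m_a$ be the boundary of the disc $(a\text{-th arc})\times[0,g+1]$. The $m_a$ and $\xi_a$ form a basis of $H_1(\Sigma)$.

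Write $a\in c$ when $c$ encloses hole $a$. With $m_a$ suitably oriented, in $H_1(E)$ we have
$$m_a=\sum_{c\ni a}\mu_c,\qquad \lambda_c=\sum_{b\in c}\xi_b .$$
Since $H_1(H(r))$ is free on the $\xi_b$, the kernel of $H_1(\Sigma)\to H_1(H(r))$ is spanned by the classes
$$m_a+\sum_b K(r)_{ab}\,\xi_b,\qquad\text{where}\quad K(r)_{ab}=\sum_{c\,\ni\, a,b}r_c. \tag{2.3}$$
For $a\le b$ we have $K(r)_{ab}=\sum_{i\le a,\ j\ge b}r_{ij}$. This system is unitriangular with respect to inclusion of intervals. Hence $r\mapsto K(r)$ is an isomorphism onto the lattice of symmetric integer $g\times g$ matrices.

**2.4 Closing up.** The geometry comes from a second handlebody, glued to $E$ along $\Sigma$. Let $\bar H$ be the mirror image of $H$, so that $H\cup\bar H$ is the double of $H$.

**2.5 Proposition.** *Given $R$ and $g_0\ge3$, there are $g\ge g_0$ and $C$ with the following property. For all $V$ and $d$, there is a manifold $X=E\cup_\Sigma H'$, with $H'$ a handlebody, such that*

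1. *the kernel of $H_1(\Sigma)\to H_1(H')$ is spanned by $m_1,\dots,m_g$;*
2. *the interior of $X$ is hyperbolic of finite volume, with $\operatorname{vol}(X)>V$ and $\theta_R(X)<C$;*
3. *$X$ is obtained from $E\cup\bar H$ by surgery on a framed link, along slopes $\mu\pm q\lambda$ where $d!$ divides $q$.*

Write $X(r)=H(r)\cup H'$ for the closed manifold obtained by filling $X$.

**2.6 Proposition.** *For such an $X$, there is a polynomial $\Phi$ in the variables $r_c$ such that*

1. *$\Phi(r)\neq0$ for every complex vector $r$ with all $\operatorname{Im} r_c>0$;*
2. *if $r$ is integral, $\Phi(r)\ne0$ and $X(r)$ is irreducible, then every incompressible surface in $X(r)$ can be isotoped off the cores.*

We also use Thurston's Dehn surgery theorem [Th] in the following form.

**2.7 Long fillings.** Suppose $N$ is hyperbolic of finite volume, with $\operatorname{vol}(N)>V$ and $\theta_R(N)<C$. Then all sufficiently long fillings of any given set of cusps are hyperbolic and satisfy the same two inequalities. Indeed, the fillings converge to $N$ geometrically and in volume, so any compact subset of $\{x:\operatorname{injrad}_x(N)>R\}$ eventually embeds, almost isometrically, in the corresponding subset of the filling.

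*Proof of Theorem 1.2.* Choose $g_0\geq 3$ at least the number of generators of $A$, and take $X$ and $\Phi$ from Propositions 2.5 and 2.6. By 2.7 there is an $r_0$ such that $X(r)$ is hyperbolic, with volume greater than $V$ and $\theta_R<C$, whenever all $|r_c|>r_0$. Replace $\Phi$ by
$$\Phi\cdot\prod_c\ \prod_{e=-r_0}^{r_0}(r_c-e).$$
This preserves both properties in Proposition 2.6.

Suppose that $r$ is integral and $\Phi(r)\ne0$. We claim that $M=X(r)$ is not Haken. Otherwise $M$ contains an incompressible surface disjoint from the cores. The action of $\pi_1(M)$ on the tree dual to this surface has no global fixed point, and every core is elliptic. Since $H'$ is a handlebody, $\pi_1(H(r))\to\pi_1(M)$ is onto. This contradicts Proposition 2.2.

By (2.3) and Proposition 2.5(1), we have $H_1(X(r))=\operatorname{coker}K(r)$. So it remains to find an integral $r$ with $\Phi(r)\ne0$ and $\operatorname{coker}K(r)\cong A$. Regard $\Phi$ as a polynomial on symmetric matrices. Choose a diagonal integer matrix $K_0$ with cokernel $A$ and determinant $|A|$, and set
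$$\mathcal O=\{BK_0B^{\mathsf T} : B\in \mathrm{SL}_g(\mathbb Z),\ B\equiv I \bmod d!\}.$$
Every matrix in $\mathcal O$ has cokernel $A$. Congruence subgroups are Zariski dense in $\mathrm{SL}_g(\mathbb C)$, and $\mathrm{SL}_g(\mathbb C)$ acts transitively on the complex symmetric matrices of determinant $|A|$. Thus if $\Phi$ vanished on $\mathcal O$, it would vanish on all such matrices.

The matrix $K_1=K(1,\dots,1)$ is positive definite. Put
$$z=e^{2\pi i/g}\,\bigl(|A|/\det K_1\bigr)^{1/g}.$$
Then $K(z,\dots,z)=zK_1$ has determinant $|A|$. As $g\ge3$ we have $\operatorname{Im}z>0$, so $\Phi(z,\dots,z)\ne0$. Hence $\Phi$ is nonzero at some $K(r)\in\mathcal O$, and $M=X(r)$ satisfies (1)–(3).

Finally, let $A=0$ and take $K_0=I$. Then $r\equiv r^0 \bmod d!$, where $r^0_{jj}=1$ and all other $r^0_{ij}$ are zero. Whether a homomorphism from a link group to the symmetric group $S_d$ kills $\mu\lambda^e$ depends only on $e$ modulo $d!$. By Proposition 2.5(3), the homomorphisms $\pi_1(M)\to S_d$ therefore correspond to those from $\pi_1(H(r^0)\cup\bar H)$. This last manifold is obtained from $\#^g(S^1\times S^2)$ by integral surgery on the circle factor of each summand, so it is $S^3$. Thus every homomorphism $\pi_1(M)\to S_d$ is trivial. $\square$

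## 3 Actions on trees

We use Serre's criterion [Se, I.6.5]. Suppose a group generated by $s_1,\dots,s_l$ acts on a tree, and all the $s_i$ and $s_is_j$ are elliptic. Then the group has a global fixed point.

*Proof of Proposition 2.2.* Surgery along $\mu_c+r_c\lambda_c$ amounts to cutting along the level surface containing $c$ and regluing by a power of the Dehn twist about $c$. So $H(r)$ is a stack of copies of $D\times I$, glued at height $j$ by a product $\tau_j$ of powers of the twists about $c_{1j},\dots,c_{jj}$. This proves the first assertion and identifies $\pi_1(H(r))$ with $F$.

The longitude $\lambda_c$ meets the filling slope once, so the core belonging to $c_{ij}$ is isotopic to the copy of $c_{ij}$ just below height $j$. Pushing this curve down to height $0$, we see that the core is conjugate to
$$\psi_j(x_i\cdots x_j),\qquad \psi_j=\tau_1\cdots\tau_{j-1}.$$

Let $F_j=\langle x_1,\dots,x_j\rangle$. The homeomorphism $\psi_j$ is supported in a round disc around the first $j-1$ holes. Hence it fixes $x_j$ and restricts to an automorphism of $F_{j-1}$. It follows that the elements
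$$y_i=\psi_j(x_i\cdots x_{j-1}),\qquad 1\le i<j,$$
generate $F_{j-1}$, and that the cores at height $j$ are conjugate to
$$x_j,\quad y_1x_j,\quad\dots,\quad y_{j-1}x_j .$$

Now let $F$ act on a tree with all cores elliptic. We show by induction that $F_j$ has a fixed point. For $j=1$ this holds because $x_1$ is a core. If $F_{j-1}$ has a fixed point, then all the $y_i$ and $y_iy_{i'}$ are elliptic. The elements $x_j$ and $y_ix_j$ are elliptic by hypothesis. Serre's criterion, applied to the generators $y_1,\dots,y_{j-1},x_j$, gives a fixed point for $F_j$. Taking $j=g$ completes the proof. $\square$

## 4 Boundary slopes

We need Hatcher's theorem in the form that its proof establishes. The bound on dimension stated in [Ha] is deduced there from this isotropy.

**4.1 Theorem** (Hatcher [Ha]). *Let $X$ be a compact irreducible 3-manifold whose boundary is a union of tori. There are finitely many subspaces of $H_1(\partial X;\mathbb R)$, isotropic for the intersection form, with the following property. If $S$ is a two-sided, incompressible, $\partial$-incompressible surface in $X$, then $\partial S$ can be oriented, coherently on each torus, so that $[\partial S]$ lies in one of these subspaces.*

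*Proof of Proposition 2.6.* Enlarge each subspace in Theorem 4.1 to a Lagrangian subspace $W$. Choose a basis $(w_a)$ of $W$ and set
$$\Phi_W(r)=\det\bigl(w_a\cdot(\mu_c+r_c\lambda_c)\bigr)_{a,c},\qquad \Phi=\prod_W\Phi_W .$$
Since $W=W^\perp$, we have $\Phi_W(r)=0$ exactly when $W\otimes\mathbb C$ contains a nonzero vector
$$v=\sum_c v_c(\mu_c+r_c\lambda_c).$$

In that case $\bar v$ also lies in $W\otimes\mathbb C$, so
$$0=v\cdot\bar v=\sum_c|v_c|^2(\bar r_c-r_c)=-2i\sum_c|v_c|^2\operatorname{Im}r_c .$$
This is impossible if all $\operatorname{Im}r_c>0$, which proves (1).

For (2), let $S$ be an incompressible surface in the irreducible manifold $X(r)$. Isotope it to meet the filling tori in as few meridian discs as possible, and suppose that at least one disc remains. Set $S_0=S\cap X$.

The surface $S_0$ is incompressible. Indeed, the boundary of a compressing disc would bound a disc in $S$ meeting the cores. By irreducibility we could isotope the latter disc to the former and reduce the number of meridian discs.

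It is also $\partial$-incompressible. Otherwise, as $\partial X$ consists of tori, $S_0$ would be a boundary-parallel annulus and $S$ would be a sphere.

By Theorem 4.1, some $W$ therefore contains a class $\sum v_c(\mu_c+r_c\lambda_c)$, where $|v_c|$ is the number of components of $\partial S_0$ on the torus $c$. This class is nonzero, so $\Phi(r)=0$. $\square$

## 5 The hyperbolic structure

Here we prove Proposition 2.5, by substituting $E$ for one of the two handlebodies in the construction of Brock and Dunfield [BD, Section 2].

Recall that a *pared manifold* is a compact irreducible 3-manifold together with a union of disjoint incompressible annuli and tori in its boundary, called the pared locus, subject to two conditions. Every noncyclic abelian subgroup must be conjugate into the pared locus. Every $\pi_1$-injective map of an annulus with both ends in the pared locus must be homotopic, as a map of pairs, into the pared locus.

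Suppose the rest of the boundary is a nonempty union of pairs of pants. Then Thurston's hyperbolization theorem [Mo] gives a hyperbolic structure with cusps along the pared locus, whose convex core has finite volume and is bounded by totally geodesic thrice-punctured spheres. Such cores can be glued along their boundaries by isometries.

There are pants decompositions $P$ of $\Sigma$ for which $(H,P)$ is pared; any $P$ far from the disc set will do [BD, Section 2]. Every element of $\mathrm{GL}(H_1(H))$ is induced by a homeomorphism of $H$. Applying a high power of a matrix with no roots of unity as eigenvalues, we may assume that no curve of $P$ is homologous in $H$ to any $\pm c_{ij}$.

**5.1 Lemma.** *The manifold $E$, with the annuli around $P$ and the tori around $L$, is pared.*

*Proof.* Each component of $L$ is nontrivial in $H_1(H)$, so none lies in a ball. Hence $E$ is irreducible, and so aspherical.

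We use the following case of Dahmani's combination theorem [Da, Theorem 0.1 and Section 4]. Let $G$ be torsion-free and hyperbolic relative to abelian subgroups. Suppose $\lambda\in G$ is neither a proper power nor conjugate into one of these. Then $G*_{\langle\lambda\rangle}(\langle\lambda\rangle\times\mathbb Z)$ is hyperbolic relative to the old subgroups and the new $\mathbb Z^2$.

Build $E$ upwards from $D\times\{0\}$. Up to homotopy, passing a component $c$ attaches a torus along $\lambda_c$ to the part already built, which is an amalgam of the kind just described. The hypothesis on $\lambda_c$ can be checked in $H_1(H)$. There $[c]$ is primitive, the torus of any other component $c'$ has image $\mathbb Z[c']$, and $[c]\notin\mathbb Z[c']$. So $\pi_1(E)$ is hyperbolic relative to the torus groups. In particular, these form a malnormal family, and every noncyclic abelian subgroup is conjugate into one of them.

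Now consider the curves of $P$. Since $(H,P)$ is pared, their images in $F$ are nontrivial and are not proper powers, and no two have conjugate nontrivial powers. The same is then true in $\pi_1(E)$. If one of them were conjugate into the torus group of $c$, its image in $F$ would be conjugate to $c^{\pm1}$, contrary to the choice of $P$. Hence the cyclic groups they generate, together with the torus groups, form a malnormal family. As $E$ is aspherical, this is the condition on annuli. $\square$

For pants decompositions $P_1,P_2$ with no common curve, let $Y(P_1,P_2)$ be the convex core of the pared manifold $(\Sigma\times[0,1],\,P_1\times\{0\}\cup P_2\times\{1\})$.

**5.2 Theorem** (Brock–Dunfield [BD, Section 3]). *Let $f$ be a pseudo-Anosov map of $\Sigma$ whose mapping torus has injectivity radius greater than $R+1$. As $l\to\infty$, the volume of $Y(f^{-l}P,f^lP)$ tends to infinity. Outside a subset of bounded volume, its points have injectivity radius greater than $R$ in the ambient complete manifold.*

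*Proof of Proposition 2.5.* By residual finiteness, a closed fibered hyperbolic 3-manifold has a finite cover with injectivity radius greater than $R+1$ and fiber of genus $g\ge g_0$. Use this $g$ in 2.1, identify the fiber with $\Sigma$, and let $f$ be the monodromy.

Choose $P$ as above. As in [BD, Section 2], choose a separating curve $\gamma\subset\Sigma$ so that $\Sigma\times[0,2]$, with $\gamma\times\{1\}$ drilled out, is pared along $P\times\{0,2\}$ and the torus around $\gamma$.

Put $P'=f^{2l}P$ and $\gamma'=f^{2l}\gamma$. Insert a collar $\Sigma\times[0,6]$ between $E$ and $\bar H$, and let $N_l$ be the complement in $E\cup\bar H$ of the link
$$P\times\{1\}\ \cup\ P'\times\{2\}\ \cup\ \gamma'\times\{3\}\ \cup\ P'\times\{4\}\ \cup\ P\times\{5\}.$$
For large $l$, cutting along the pants at heights $1,2,4,5$ divides $N_l$ into five pared manifolds. Gluing their convex cores gives a complete hyperbolic structure of finite volume on $N_l$.

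Three of the cores do not depend on $l$ up to isometry: that of $E$, which exists by Lemma 5.1, that of the piece containing $\gamma'$, and that of $\bar H$. The other two are isometric to $Y(f^{-l}P,f^lP)$. The cutting surfaces are totally geodesic and have fixed total area, so their $R$-neighbourhood has bounded volume. By Theorem 5.2, $\operatorname{vol}(N_l)\to\infty$ while $\theta_R(N_l)<C$ for a constant $C$.

Fix $l$ with $\operatorname{vol}(N_l)>V$, and frame the link by the level surfaces. Fill the components at heights $1,2,3$ along $\mu+q\lambda$ and those at heights $4,5$ along $\mu-q\lambda$, where $q$ is a large multiple of $d!$. Call the result $X$. Then (3) holds by construction, and (2) holds by 2.7.

These surgeries change the attaching map of $\bar H$ by a conjugate of a power of the Dehn twist about $\gamma'$. So $X=E\cup H'$ for a handlebody $H'$. Since $\gamma'$ separates, this twist acts trivially on $H_1(\Sigma)$, which gives (1). $\square$

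## 6 Twist-knot orbifolds

In this section we prove Theorem 1.3. Fix $n$ with $|n|\ge2$. By [CD, Section 7], the orbifold group of $T(n,k)$ is
$$\Gamma=\langle a,b\mid a^k=b^k=1,\ w^na=bw^n\rangle,\qquad w=ba^{-1}b^{-1}a .$$
Let $G$ be the kernel of the map $\Gamma\to\mathbb Z/k$ sending $a$ and $b$ to $1$. It is the fundamental group of the $k$-fold cyclic branched cover of $K_n$.

The Alexander module of $K_n$ is $\mathbb Z[T^{\pm1}]/(\Delta)$, where
$$\Delta=nT^2-(2n-1)T+n,$$
and $H_1(G)$ is its quotient by $T^k-1$. A root $\zeta_0$ of $\Delta$ has $\zeta_0+\zeta_0^{-1}=2-1/n$, so it is not a root of unity. Hence $\beta_1(G)=0$.

**6.1 The Riley polynomial.** We recall the computation of Riley [Ri] in this case. Define $U_j\in\mathbb Z[Z]$ for all integers $j$ by $U_0=0$, $U_1=1$ and $U_{j+1}=ZU_j-U_{j-1}$. Put $U=U_n$ and $V=U_n-U_{n-1}$. Both have leading coefficient $\pm1$. The identity $U_n^2-ZU_nU_{n-1}+U_{n-1}^2=1$ becomes
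$$V^2+(Z-2)U(V-U)=1. \tag{6.2}$$

Over any commutative ring, consider
$$\mathbf a=\begin{pmatrix}m&s\\0&m^{-1}\end{pmatrix},\qquad \mathbf b=\begin{pmatrix}m&0\\s'&m^{-1}\end{pmatrix},\qquad t=ss',\quad u=(m-m^{-1})^2 .$$
With $e=m^{-1}-m+mt$, the word $w$ evaluates to
$$\mathbf w=\begin{pmatrix}1+m^2t&se\\s'e&m^{-2}t+(1-t)^2\end{pmatrix},$$
which has trace $z=2+t(t+u)$. From $\mathbf w^n=U_n(z)\mathbf w-U_{n-1}(z)I$ we get
$$\mathbf w^n\mathbf a-\mathbf b\mathbf w^n=\phi\begin{pmatrix}0&s\\-s'&0\end{pmatrix},\qquad \phi=(t+u)U(z)+V(z). \tag{6.3}$$
Using $U_j(2)=j$ and $U_j'(2)=(j^3-j)/6$, we find that when $u=-1/n$,
$$\phi=\kappa t+O(t^2),\qquad \kappa=\frac{(n+1)(4n-1)}{6n}. \tag{6.4}$$
The vanishing of $\kappa$ at $n=-1$ is the reason for excluding the figure-eight knot.

The holonomy of $T(n,k)$ is given by these matrices with $m=e^{i\pi/k}$, $s=1$ and $\phi=0$. Substituting $V=-(t+u)U$ and $z-2=t(t+u)$ into (6.2) shows that $z$ is a root of
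$$\Psi(Z)=(Z-m^2-m^{-2})\,U(Z)V(Z)-1 .$$
So $z$ is an algebraic integer, $U(z)$ is a unit of $\mathbb Z[m,z]$, and $t=-u-V(z)/U(z)$ lies in that ring.

**6.5 Lemma.** *For all large $k$, there is a prime $\mathfrak P$ of $\mathbb Q(m,t)$, of residue characteristic $p\nmid 6n(n+1)(4n-1)$, modulo which $m^2$ has order $k$, $u\equiv-1/n$ and $t\equiv0$.*

*Proof.* We first show that $\Psi$ is irreducible over $\mathbb Q(m)$ for large $k$. Dvornicich and Zannier [DZ] proved the following. If $h\in\mathbb Q[x,Z]$ and $h(x^j,Z)$ is absolutely irreducible for all $j\ge1$, then $h(\zeta,Z)$ is irreducible over the maximal cyclotomic field for all but finitely many roots of unity $\zeta$. We apply this to
$$h=(xZ-x^2-1)UV-x .$$

As a polynomial in $x$ over $\mathbb C[Z]$, this is primitive. Its discriminant is $\Psi_+\Psi_-$, where $\Psi_\pm=(Z\mp2)UV-1$, and these two factors are coprime. By (6.2) we have $\Psi_+=(Z-2)U^2-V^2$, whose derivative is congruent to $U^2\not\equiv 0$ modulo $2$. If $\Psi_+$ were a square in $\mathbb C[Z]$, it would be plus or minus a square in $\mathbb Z[Z]$, and its derivative would be even. So $h$ is irreducible.

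A root $x$ of $h$ satisfies $x+x^{-1}=Z-1/(UV)$, so it has a simple pole at a place above $Z=\infty$. It is therefore not a proper power in $\mathbb C(Z,x)$, and all the $h(x^j,Z)$ are irreducible. This proves the claim about $\Psi$.

By Schinzel's primitive divisor theorem [Sc], for all large $k$ there is a prime of $\mathbb Q(\zeta_0)$ modulo which $\zeta_0$ is a unit of order exactly $k$. Its residue characteristic satisfies $p\nmid k$ and $p^2>k$, so $p\nmid6n(n+1)(4n-1)$ for large $k$. There is then a ring homomorphism $\mathbb Z[m]\to\overline{\mathbb F}_p$ sending $m^2$ to the reduction of $\zeta_0$. It sends $u$ to $-1/n$, and hence sends $\Psi(2)=-(1+nu)$ to $0$.

Since $\Psi$ is irreducible, this homomorphism extends to $\mathbb Z[m,z]=\mathbb Z[m][Z]/(\Psi)$ with $z\mapsto2$. Then $t\mapsto 1/n-1/n=0$. Take $\mathfrak P$ to be a prime above the kernel. $\square$

Fix such $k\ge3$ and $\mathfrak P$. Let $\mathbb F$ be the residue field, and let $\zeta\in\mathbb F$ be the image of $m^2$.

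**6.6 Lemma.** *Every finite $p$-group quotient $S$ of $G$ satisfies $|S:S^p|\le p^3$.*

*Proof.* Let $N$ be the largest quotient of $G$ of exponent $p$ and nilpotency class at most $3$. Its abelianization is a quotient of $\mathbb F_p[T]/(\Delta)$, so $N$ is generated by two elements. It suffices to show that $N$ has class at most $2$. For then $|N|\le p^3$, and the lower central series of $S/S^p$ is constant from its third term on, so $S/S^p$ is a quotient of $N$.

As $p\ge5$, the Lazard correspondence associates to $N$ a Lie algebra over $\mathbb F_p$. Let $\mathfrak n$ be its extension of scalars to $\mathbb F$. We have a homomorphism
$$\Gamma=G\rtimes\langle a\rangle\longrightarrow\exp(\mathfrak n)\rtimes\langle\delta\rangle,\qquad a\mapsto\delta,$$
where $\delta$ has order $k$ and so acts semisimply. Its eigenvalues on $\mathfrak n/[\mathfrak n,\mathfrak n]$ are among $\zeta^{\pm1}$, each with multiplicity at most one. Since the class is at most $3$, its eigenvalues on $\mathfrak n$ are among $\zeta,\zeta^{-1},1$.

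By the Schur–Zassenhaus theorem, $b$ maps to $y\delta y^{-1}$ for some $y\in\exp(\mathfrak n)$. Working down the lower central series, we can write $y=e^{-X}e^Ye^{Y_0}$, with $X,Y,Y_0$ in the eigenspaces for $\zeta,\zeta^{-1},1$ respectively. After conjugating the homomorphism by $e^X$, we have
$$a\mapsto e^X\delta e^{-X},\qquad b\mapsto e^Y\delta e^{-Y}. \tag{6.7}$$
The image of $G$ now lies in the exponential of the subalgebra generated by $X$ and $Y$. This image spans $\mathfrak n/[\mathfrak n,\mathfrak n]$, so $X$ and $Y$ generate $\mathfrak n$.

Let $\mathfrak f$ be the free Lie algebra of class $3$ on $X$ and $Y$ over $\mathbb F$. We evaluate the relator $w^naw^{-n}b^{-1}$ in $\exp(\mathfrak f)$, using (6.7). Embed $\mathfrak f$ in $\mathfrak{sl}_2(\mathbb F[s]/s^4)$ by
$$X\mapsto \frac{sE_{12}}{m^{-1}-m},\qquad Y\mapsto\frac{sE_{21}}{m-m^{-1}} .$$
This is injective, since $[X,Y]$, $[X,[X,Y]]$ and $[Y,[X,Y]]$ go to nonzero multiples of $s^2(E_{11}-E_{22})$, $s^3E_{12}$ and $s^3E_{21}$. The automorphism $\delta$ becomes conjugation by $\operatorname{diag}(m,m^{-1})$, and (6.7) becomes the pair $\mathbf a,\mathbf b$ with $s'=s$. By (6.3) and (6.4),
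$$\mathbf w^n\mathbf a\mathbf w^{-n}\mathbf b^{-1}=I+\kappa s^3\,(mE_{12}-m^{-1}E_{21}).$$

Since $\kappa\ne0$ in $\mathbb F$, the logarithm of the relator is
$$\kappa_1[X,[X,Y]]+\kappa_2[Y,[X,Y]],\qquad \kappa_1\kappa_2\ne0 .$$
This element vanishes in $\mathfrak n$. Its two terms lie in different eigenspaces of $\delta$, so each vanishes. Hence $\mathfrak n$, and therefore $N$, has class at most $2$. $\square$

*Proof of Theorem 1.3.* Let $\Gamma_j$ be the principal congruence subgroup of level $\mathfrak P^j$. Modulo $\mathfrak P$ the holonomy is upper triangular, and the ratio of its diagonal entries is a character with kernel $G$. So $\Gamma_j\subset G$, and $G/\Gamma_j$ is a $p$-group. The $\Gamma_j$ are torsion-free, nested and normal in $\Gamma$, and have trivial intersection. The corresponding covers are therefore manifolds exhausting $T(n,k)$.

We use two theorems of P. Hall [Hu, III.10]. A finite $p$-group $S$ with $|S:S^p|<p^p$ is regular, as are all its subgroups. In a regular $p$-group, the number of solutions of $x^p=1$ equals $|S:S^p|$. Together with Lemma 6.6, these show that every subgroup $S'$ of a finite $p$-group quotient of $G$ has $|S':S'^p|\le p^3$. Applying this to the image of $\Gamma_j$ in $G/\Gamma_j^p[\Gamma_j,\Gamma_j]$ gives
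$$\beta_1(\Gamma_j)\le\dim H_1(\Gamma_j;\mathbb F_p)\le3 .$$

We finish as in [CD, Section 6]. Since $p\ge5$, the $p$-group $G/\Gamma_j$ has no nontrivial rational representation of dimension at most $3$. It therefore acts trivially on $H_1(\Gamma_j;\mathbb Q)$, and so $\beta_1(\Gamma_j)=\beta_1(G)=0$.

Finally, the invariant trace field of $\Gamma$ contains $\operatorname{tr}(\mathbf a^2)=2\cos(2\pi/k)$, so its degree tends to infinity with $k$. This field is a commensurability invariant, so infinitely many commensurability classes occur. $\square$
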